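\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\bz}{\mathbf z}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Energy concentration, chaotic rays and Sommerfeld condition for the Helmholtz equation with random index at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\Delta u+k^2n(x)u=-f$ at a fixed frequency. The index is a non-trapping symbol of order zero with no limit at infinity: its fluctuations on successive shells are independent copies of one random function. Let $\gamma$ be the Lyapunov exponent of the rays. For $\gamma\neq0$ we prove that, almost surely, the energy of the outgoing solution is distributed at infinity as the rays issued from the origin are, with an error $O(R^{-\delta})$. This holds for any source and any frequency, even when the rays are chaotic. If $\gamma<0$, all the energy concentrates on a single curve and an explicit Sommerfeld condition holds. This is the case for weak isotropic media in dimensions $2\le d\le5$. If $\gamma>0$ and rays cross, no Sommerfeld condition with a slowly varying vector field holds. This happens in every dimension for indices arbitrarily $C^1$-close to a constant.
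\end{abstract}

\section{Introduction}

This paper is about the Helmholtz equation
\begin{equation}\label{H}
i\e u_\e+\Delta u_\e+k^2n(x)u_\e=-f(x),\qquad x\in\R^d,\quad d\ge2,
\end{equation}
at a fixed frequency $k>0$, with an index that keeps varying at infinity:
\begin{equation}\label{symb}
|\partial^\beta n(x)|\le C_\beta(1+|x|)^{-|\beta|}.
\end{equation}
We want to know where the energy of the outgoing solution $u=\lim_{\e\downarrow0}u_\e$ goes, and whether there is a vector field $\Xi$ for which $u$ obeys the Sommerfeld condition
\begin{equation}\label{Som}
\lim_{R\to\infty}\frac1R\int_{1\le|x|\le R}|\nabla u-ik\,\Xi(x)\,u|^2\,dx=0 .
\end{equation}

Saito \cite{S} obtained such a condition at high energy, when $n$ is close to a constant in the scale invariant $C^2$ norm. His field is $\Xi=\nabla\varphi$, with $|\nabla\varphi|^2=n$. Perthame and Vega \cite{PV} treated indices which in addition have radial limits $n_\infty$ and a summable radial variation. They showed that one can take $\Xi=n_\infty^{1/2}x/|x|$, because the energy concentrates on the critical lines of $n_\infty$.

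Without smallness and without radial limits, the rays can form caustics at every scale and can be chaotic. We answer both questions in this regime for almost every medium of a scale invariant class.

Let us describe the class. Fix $1<r_1<r_2<L$ and put $R_j=L^j$. Let $\phi_1,\phi_2,\dots$ be real smooth functions supported in $\{r_1\le|x|\le r_2\}$, and set
$$
p=\sum_iY_i\phi_i,\qquad \K=\Big\{\sum_i\tau_i\phi_i:\ |\tau_i|\le1\Big\}.
$$
We make the following assumptions.
\begin{itemize}
\item[(A1)] $\sum_i\|\phi_i\|_{C^N}<\infty$ for all $N$, and the $C^\infty$ closure of the span of the $\phi_i$ contains the real functions of $C_0^\infty(\{r_1<|x|<r_2\})$.
\item[(A2)] The $Y_i$ are independent, with values in $[-1,1]$. Each has a density bounded above and below by positive constants on that interval.
\item[(A3)] $2(1+p)+x\cdot\nabla p>0$ for every $p\in\K$.
\end{itemize}
With independent copies $p_0,p_1,\dots$ of $p$, the index is
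\begin{equation}\label{n}
n(x)=1+\sum_{j\ge0}p_j(x/R_j).
\end{equation}
We call \emph{admissible} any index \eqref{n} with all $p_j\in\K$. Admissible indices satisfy \eqref{symb}. Condition (A3) is the usual virial condition, of the kind discussed in the appendix of \cite{PV}. It puts no restriction on angular derivatives. It gives $n\ge c>0$ and the limiting absorption principle for every $k$.

For $f\in L^2$ with compact support, the radiated power is
$$
F=-\operatorname{Im}\int f\bar u\,dx\ \ge0 .
$$
The rays issued from the origin are the solutions of
$$
\dot X=P,\qquad \dot P=\tfrac12\nabla n(X),\qquad X(0)=0,\quad P(0)=\theta\in S^{d-1}.
$$
By (A3), $|X|$ increases to infinity. Let $\omega(r,\theta)$ and $\xi(r,\theta)$ be the values of $X/|X|$ and $P$ when $|X|=r$. We shall see that the Lyapunov exponent
\begin{equation}\label{gamma}
\gamma=\lim_{r\to\infty}\frac1{\log r}\,\E\log\big|\nabla_\theta\big(\omega(r,\theta),\xi(r,\theta)\big)\big|
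\end{equation}
exists and does not depend on $\theta$.

Our main result says that geometrical optics becomes exact at infinity, although the frequency is fixed. We write $d\theta$ for the uniform probability on $S^{d-1}$.

\begin{theorem}\label{T1}
Assume (A1)--(A3) and $\gamma\ne0$. There is $\delta>0$ such that, for each $k>0$ and each $f\in L^2$ with compact support, the following holds almost surely. For every operator $A=\alpha_0(x)+(ik)^{-1}\alpha(x)\cdot\nabla$ whose coefficients satisfy the bounds \eqref{symb},
\begin{equation}\label{main}
\frac1R\int_{|x|\le R}|Au|^2dx=\frac F{kR}\int_{S^{d-1}}\int_{|X|\le R}\big|\alpha_0(X)+\alpha(X)\cdot P\big|^2\,dt\,d\theta+O(R^{-\delta}).
\end{equation}
\end{theorem}

The source and the frequency enter the main term only through the factor $F/k$, so the medium alone decides where the energy goes. The formula concerns one realization, with no averaging and no absorption. When $\gamma>0$, the rays separate exponentially in the number of shells crossed, and the usual semiclassical estimates control only a small fraction of these shells.

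We now turn to the Sommerfeld condition. A bounded function on $\{|x|\ge1\}$ is called \emph{slowly varying} if it is uniformly continuous in the variables $(\log|x|,x/|x|)$. We say that \emph{rays cross} if, for some admissible index, two different rays issued from the origin meet again.

\begin{theorem}\label{T2}
Assume (A1)--(A3), and fix $k$ and $f$ as above.

(i) Let $\gamma<0$ and fix $\theta_0\in S^{d-1}$. There is $\delta>0$ such that, almost surely,
\begin{equation}\label{line}
\int_{|x|\ge1}\Big(\big|\nabla u-ik\,\xi(|x|,\theta_0)\,u\big|^2+\Big|\frac x{|x|}-\omega(|x|,\theta_0)\Big|^2|u|^2\Big)\frac{dx}{|x|^{1-\delta}}<\infty ,
\end{equation}
and $u$ is the only $H^1_{\rm loc}$ solution of $\Delta u+k^2nu=-f$ with this property.

(ii) Let $\gamma>0$. Almost surely on $\{F>0\}$, there is no slowly varying $\omega_*(r)\in S^{d-1}$ such that
$$
\frac1R\int_{1\le |x|\le R}\Big|\frac x{|x|}-\omega_*(|x|)\Big|^2|u|^2\,dx\to0 .
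$$
Moreover, on the same event, \eqref{Som} holds for some slowly varying field $\Xi$ if and only if rays do not cross.
\end{theorem}

For each $k$ there are sources with $F>0$ in all admissible media; see the remark after Lemma \ref{Lshell}. Both signs of $\gamma$ occur.

\begin{proposition}\label{P3}
(i) Let $2\le d\le5$. Suppose that $p$ satisfies (A1) and (A2), that $\E p=0$, and that its covariance is invariant under $O(d)$. Then the medium built from $\epsilon p$ has $\gamma<0$ for all small $\epsilon>0$.

(ii) For every $d\ge2$ and $\epsilon>0$ there is a law satisfying (A1)--(A3) and $|p|+|\nabla p|\le\epsilon$, for which $\gamma>0$ and rays cross.
\end{proposition}

Thus in the plane and in space a weak isotropic medium of our class sends all the energy of a source along one curve, which is the same for all sources and frequencies. Part (ii) has a deterministic consequence. There are indices satisfying \eqref{symb}, with $|n-1|+|x||\nabla n|$ as small as we please, for which the limiting absorption principle holds and \eqref{Som} fails for every slowly varying $\Xi$. So the smallness of the second derivatives in Saito's theorem cannot be dropped.

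We do not treat the critical case $\gamma=0$. The exceptional set of media may depend on $k$ and $f$. By Fubini's theorem, for a given source, the conclusions hold almost surely for almost every $k$.

We next place these results among earlier ones. In the high energy regime the eikonal equation has a smooth solution \cite{Br}, which leads to a generalized Fourier transform \cite{ACH}. Zubeldia \cite{Zu} extended the results of \cite{PV} to magnetic potentials. At all energies, concentration for homogeneous potentials was found by Herbst \cite{He}. For Morse potentials, Herbst and Skibsted \cite{HS} and Hassell, Melrose and Vasy \cite{HMV} showed that only stable directions carry energy. Concentration on limit cycles appears in \cite{CHS,CS,DZ}. We know of no earlier description of the energy at infinity when the rays are chaotic and have caustics. Some hypothesis like (A3) is needed, since even a decaying perturbation can make the spectrum pure point \cite{BY}.

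In semiclassical analysis the correspondence between waves and rays is known up to logarithmic times \cite{BR}. There are results beyond that range for certain random perturbations \cite{BKR,ER} and for open systems \cite{HRR,GZ}. The last paper also estimates the error in the Hilbert--Schmidt norm.

The tools we use for the rays come from the theory of random flows. The use of the two-point motion goes back to \cite{BS,DKK}. Pseudodifferential inequalities for random transfer operators appear in \cite{BFP,DD}, in the volume preserving case. The change of sign of $\gamma$ is the analogue of the path coalescence transition of \cite{WM}. The computations behind Proposition \ref{P3} are close to those of \cite{LJ,Ra} for (i) and of \cite{BXY} for (ii).

The proof of Theorem \ref{T1} rests on the following observation. The space of rays has dimension $2(d-1)$, so Dirac masses belong to $H^{-\sigma}$ exactly when $\sigma>d-1$. If $\gamma>0$, the random transport by rays forgets its initial data in $H^{-\sigma}$ for $\sigma$ slightly \emph{below} $d-1$. By the uncertainty principle, Egorov's theorem across one shell still holds in such a space. The errors made on the successive shells are therefore damped.

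Section 2 studies the rays. Theorem \ref{T1} is proved in section 3 and Theorem \ref{T2} in section 4. The appendix recalls some semiclassical estimates and contains the examples of Proposition \ref{P3}.

\section{The ray equations}

Put $m=d-1$ and $T=\log L$. On the shell $R_j\le|x|\le R_{j+1}$ we write
$$
X=R_je^s\omega,\qquad P=e^{-s}(q\omega+\eta),\qquad 0\le s\le T,\quad \eta\perp\omega .
$$
Since $|P|^2=n$, we have $q=g^{1/2}$, where, with $p=p_j$,
\begin{equation}\label{g}
g(s,\omega,\eta)=e^{2s}\big(1+p(e^s\omega)\big)-|\eta|^2 .
\end{equation}
In the time $s$, the rays are the trajectories of the Hamiltonian $-q$ on $T^*S^m$, and $dt=R_je^{2s}q^{-1}ds$. By (A3), $g$ increases along them. Hence each point of $M=\{(\omega,\eta):|\eta|<1\}$ can be followed from $s=0$ to $s=T$, and we set
$$
\Phi_p(\omega,\eta)=\big(\omega(T),\eta(T)/L\big).
$$
This is a diffeomorphism of $M$ onto its image, and it multiplies the symplectic form by $1/L$. Since $|\eta|$ is constant for $e^s\ge r_2$, the image lies in $\{|\eta|<r_2/L\}$.

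Fix $r_2/L<a_1<a_2<a_3<1$ and put $D=\{|\eta|\le a_3\}$. We embed $\overline M$ in a closed Riemannian manifold of dimension $2m$. Distances $|z-z'|$, volumes and Sobolev norms $\|\cdot\|_\sigma$ refer to this manifold.

\subsection{Statements of the results}

Let $\Phi^l=\Phi_{p_{l-1}}\circ\dots\circ\Phi_{p_0}$. Let $\nu_0$ be the uniform probability on $\{\eta=0\}$. Then $\nu_j=\Phi^j_*\nu_0$ describes the rays from the origin at radius $R_j$.

The pairs $(\Phi^lz,\Phi^lz')$ form a Markov chain on $D_2=\{(z,z')\in D\times D:z\ne z'\}$. We denote its transition operator by $\cP$. Let $Z_2\subset D_2$ be the set of pairs with $\eta=\eta'=0$.

\begin{proposition}\label{Prays}
The limit \eqref{gamma} exists, and
\begin{equation}\label{unif}
l^{-1}\,\E\log|D\Phi^l(z)v|\to\gamma T\qquad\hbox{uniformly for }z\in D,\ |v|=1.
\end{equation}
Suppose $\gamma\neq0$, and let $\kappa\ne0$ be small and have the sign of $\gamma$. Then
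\begin{equation}\label{mom}
\sup_{z\in D,\,|v|=1}\E|D\Phi^l(z)v|^{-2\kappa}\to0 .
\end{equation}

(i) If $\gamma<0$, then $\E|\Phi^lz-\Phi^lz'|^{2|\kappa|}\le Ce^{-cl}$ on $D\times D$.

(ii) If $\gamma>0$, the chain on $D_2$ is positive Harris recurrent, and the support of its stationary probability $\pi_2$ contains $Z_2$. With $V=|z-z'|^{-2\kappa}$ we have $\pi_2(V)<\infty$ and
$$
|\cP^lW-\pi_2(W)|\le Ce^{-cl}V\qquad\hbox{whenever }|W|\le V .
$$
\end{proposition}

\begin{theorem}\label{Tgap}
Let $\gamma\ne0$, let $\kappa$ be as above, and put $\sigma=m-\kappa$. Then $\sup_j\E\|\nu_j\|_{-\sigma}^2<\infty$. Moreover
\begin{equation}\label{gap}
\E\|\Phi^l_*\rho\|^2_{-\sigma}\le Ce^{-cl}\|\rho\|^2_{-\sigma}
\end{equation}
for every $\rho\in H^{-\sigma}$ supported in $D$ with $\rho(1)=0$.
\end{theorem}

\subsection{Proof of Proposition \ref{Prays}}

\noindent\emph{First step. Varying the medium.} Let $z\ne z'$ and $v\neq0$. We claim that at every $p\in\K$ the derivatives in the directions $\phi_i$ of each of the maps
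\begin{equation}\label{subm}
p\mapsto(\Phi_pz,\Phi_pz')\in M\times M,\qquad p\mapsto(\Phi_pz,D\Phi_p(z)v)\in TM
\end{equation}
span the whole tangent space. By (A1) we may use any perturbation $\tilde p\in C_0^\infty(\{r_1<|x|<r_2\})$.

Let $(y,\zeta)=(\delta\omega,\delta\eta)$ solve the linearized ray equations. If $y$ vanishes on an interval, the solution is zero, because $\partial_\eta^2q$ is invertible. It follows that forces added to the equation for $\zeta$, and supported in any given interval $I$, produce all final states. Indeed, a state symplectically orthogonal to all the states so produced is the end value of a solution with $y=0$ on $I$.

If $\tilde p$ vanishes on the ray through $z$, its first order effect on that ray is the force $e^{2s}\nabla_\omega\tilde p/2q$, which can be prescribed at will. Two different rays occupy different positions on some interval $I\subset(\log r_1,\log r_2)$, so we can act on them separately.

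If $\tilde p$ vanishes to second order on the ray, the ray does not move. The linearized solution starting from $v$ then receives the force $e^{2s}(\nabla^2_\omega\tilde p)y/2q$, which can be prescribed on an interval where $y\ne0$. This proves the claim.

By compactness, finitely many $\phi_i$ suffice, uniformly for $p\in\K$ and for $(z,z')$ or $(z,v)$ in a compact set. We condition on the other coefficients and use (A2). This shows that the law of $(\Phi_pz,\Phi_pz')$ is absolutely continuous, and that
\begin{equation}\label{dens}
\Big(\Phi_pz,\frac{D\Phi_p(z)v}{|D\Phi_p(z)v|}\Big)\quad\hbox{has a bounded density on the unit sphere bundle.}
\end{equation}
The bound is uniform for $|v|=1$ and $z$ in a compact subset of $M$. Since $\Phi_p$ is conformally symplectic, \eqref{dens} also holds for the action $D\Phi_p^{-T}$ on covectors.

\medskip\noindent\emph{Second step. Minorization.} We show that each $\bz_0\in Z_2$ has arbitrarily small neighborhoods $O$ with the following property. For every compact $K\subset D_2$ and all large $l$,
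\begin{equation}\label{minor}
\cP^l(\bz,\cdot)\ge c_l\,\mathrm{vol}|_O\qquad(\bz\in K),\qquad c_l>0 .
\end{equation}

Say that $\bz$ leads to $\bz'$ if finite compositions of maps $\Phi_p$, $p\in\K$, bring $\bz$ arbitrarily close to $\bz'$. This relation is transitive. Let $\Theta(z)=(1-|\eta|^2)^{1/2}\omega+\eta$ be the direction of the straight line defined by $z$. The map $\Theta$ is a submersion, and the iterates of $z$ under the free map $\Phi_0$ converge to $(\Theta(z),0)$.

By absolute continuity, some $\Phi_p$ sends a given pair to a pair with different values of $\Theta$. So every pair leads to a point of $Z_2$. By the first step, $p\mapsto(\Theta\Phi_pz,\Theta\Phi_pz')$ is a submersion at $p=0$. So each point of $Z_2$ leads to all the points of a ball of $Z_2$ around it, with a radius that is locally bounded below. The set $Z_2$ is connected, also when $d=2$. Hence every pair leads to $\bz_0$.

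Finally, $\bz_0$ is fixed by $\Phi_0$. The first step and (A2) therefore give $\cP(\bz,\cdot)\ge c\,\mathrm{vol}|_O$ for $\bz\in O$, if $O$ is small. As $\K$ is the support of the law of $p$, \eqref{minor} follows by compactness.

\medskip\noindent\emph{Third step. The exponent.} Projecting \eqref{minor}, we see that the chain $\Phi^lz$ satisfies Doeblin's condition on $D$. Its law thus converges in total variation to a probability $\pi$, exponentially and uniformly in $z$.

By subadditivity, $l^{-1}\int\E\log\|D\Phi^l\|\,d\pi$ has a limit, which we call $\gamma T$. Discarding the first $[\sqrt l\,]$ steps changes $\log\|D\Phi^l(z)\|$ by $O(\sqrt l)$. Hence $l^{-1}\E\log\|D\Phi^l(z)\|\to\gamma T$ uniformly on $D$.

Write $D\Phi^l(z)=B\,D\Phi_{p_0}(z)$, and let $v_1$ be the direction of $D\Phi_{p_0}(z)v$. Then $|Bv_1|\ge\|B\|\,|\langle v_1,e\rangle|$, where the unit vector $e$ depends only on $\Phi_{p_0}z$ and on $p_1,\dots,p_{l-1}$. By \eqref{dens}, $\E\log|\langle v_1,e\rangle|\ge-C$. This proves \eqref{unif}, and \eqref{gamma} follows.

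If $\gamma\ne0$, choose $l_0$ with $\operatorname{sgn}(\gamma)\,\E\log|D\Phi^{l_0}v|\ge1$ for all unit $v$. Since this logarithm is bounded, a Taylor expansion gives $\E|D\Phi^{l_0}v|^{-2\kappa}\le1-|\kappa|$ for small $\kappa$. The Markov property then gives \eqref{mom}.

\medskip\noindent\emph{Fourth step. Pairs.} By \eqref{mom} and linearization, there are $l$ and $d_0>0$ such that
$$
\E|\Phi^lz-\Phi^lz'|^{-2\kappa}\le\tfrac12|z-z'|^{-2\kappa}\qquad\hbox{for }0<|z-z'|\le d_0 .
$$

Let $\gamma>0$. The maps $\Phi_p$ are uniformly bi-Lipschitz on $D$, so $\cP V\le CV$ and $\cP^lV\le\frac12V+C$. The sublevel sets of $V$ are compact in $D_2$ and satisfy \eqref{minor}. These are the drift and minorization hypotheses of Harris' theorem \cite[Chapters 15--17]{MT}, whose conclusion is (ii). The statement on the support follows from \eqref{minor}.

Let $\gamma<0$, and put $V_0=\min(|z-z'|,d_0)^{2|\kappa|}$. Then $\cP^lV_0\le V_0$ everywhere, and $\cP^lV_0\le V_0/2$ where $|z-z'|\le d_0$. Apply \eqref{minor} with $K=\{|z-z'|\ge d_0\}$ and $O\subset\{|z-z'|<d_0/2\}$. For a large multiple $l'$ of $l$ we get $\cP^{l'}V_0\le(1-c)V_0$ everywhere. This gives (i). \hfill$\square$

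\subsection{Proof of Theorem \ref{Tgap}}

\noindent\emph{First step. Smooth data.} Let $K_\sigma(z,z')$ be the kernel of $(1-\Delta)^{-\sigma}$, so that
\begin{equation}\label{kern}
\E\|\Phi^l_*\rho\|^2_{-\sigma}=\iint\E K_\sigma(\Phi^lz,\Phi^lz')\,\rho(z)\overline{\rho(z')} .
\end{equation}

If $\gamma>0$, then $|K_\sigma|\le CV$. Since $V$ is integrable for $\nu_0\otimes\nu_0$, Proposition \ref{Prays}(ii) bounds $\E\|\nu_j\|^2_{-\sigma}$. If $\rho$ is smooth and $\rho(1)=0$, the constant $\pi_2(K_\sigma)$ contributes nothing to \eqref{kern}, and so
\begin{equation}\label{smooth}
\E\|\Phi^l_*\rho\|^2_{-\sigma}\le Ce^{-cl}\|\rho\|_{L^\infty}^2 .
\end{equation}

If $\gamma<0$, then $H^\sigma\subset C^{|\kappa|}$. Thus probability measures are bounded in $H^{-\sigma}$, and $\|\delta_z-\delta_{z'}\|_{-\sigma}\le C|z-z'|^{|\kappa|}$. Now \eqref{smooth} follows from Proposition \ref{Prays}(i).

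\medskip\noindent\emph{Second step. High frequencies.} The kernel in \eqref{kern} is that of a classical pseudodifferential operator of order $-2\sigma$ on $M$. Its principal symbol is $\E J(D\Phi^l(z),\zeta)$, where
$$
J(B,\zeta)=|\det B|^{-1}|B^{-T}\zeta|^{-2m+2\kappa}.
$$
On the unit sphere of $\R^{2m}$, the map $\zeta\mapsto B^{-T}\zeta/|B^{-T}\zeta|$ has Jacobian $|\det B|^{-1}|B^{-T}\zeta|^{-2m}$. Therefore
$$
\int_{|\zeta|=1}J(B,\zeta)\,d\zeta=\int_{|\zeta|=1}|B^T\zeta|^{-2\kappa}d\zeta=\int_{|v|=1}|Bv|^{-2\kappa}dv .
$$
The last equality holds because $B$ and $B^T$ have the same singular values.

The function $J$ is a multiplicative cocycle over the action on unit covectors. We split off the first shell and use \eqref{dens} for covectors. For $|\zeta|=1$ and $z$ near $D$ this gives
$$
\E J(D\Phi^l(z),\zeta)\le C\sup_{z_1\in D,\,|v|=1}\E|D\Phi^{l-1}(z_1)v|^{-2\kappa},
$$
with $C$ independent of $l$. By \eqref{mom} we can fix $l_1$ for which the right-hand side is at most $1/16$. G\aa rding's inequality then yields, for $\rho$ supported in $D$,
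\begin{equation}\label{LY}
\E\|\Phi^{l_1}_*\rho\|^2_{-\sigma}\le\tfrac18\|\rho\|^2_{-\sigma}+C_1\|\rho\|^2_{-\sigma-1/2}.
\end{equation}

\medskip\noindent\emph{Third step. Conclusion.} Let $\mathcal H$ be the Hilbert space of the $\rho$ allowed in \eqref{gap}. It is preserved by every $(\Phi_p)_*$, its smooth elements are dense, and it embeds compactly in $H^{-\sigma-1/2}$. Hence there is a finite dimensional space $E\subset\mathcal H$ of smooth functions such that the last term of \eqref{LY} is at most $\frac18\|\rho\|^2_{-\sigma}$ on $E^\perp$.

Let $N_l$ be the norm of $\Phi^l_*:\mathcal H\to L^2(\mathbb P;\mathcal H)$. We use \eqref{smooth} on $E$. On $E^\perp$ we use \eqref{LY} for the first $l_1$ shells and the independence of the remaining ones. This gives
$$
N_l\le Ce^{-cl}+\tfrac12N_{l-l_1},
$$
and so $N_l$ decays exponentially. \hfill$\square$

\section{Proof of Theorem \ref{T1}}

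Until the last step, all estimates are deterministic and uniform over admissible indices. Their constants may depend on $k$ and $f$.

\medskip\noindent\emph{First step. Truncated media.} Let $H=-\Delta-k^2n$, and let $\mathcal D$ be the generator of dilations. Then
$$
i[H,\mathcal D]=2H+k^2(2n+x\cdot\nabla n)\ge2H+c ,
$$
and the second commutator is $H$-bounded. By Mourre's theorem \cite{Mo,PSS}, the operator $\langle x\rangle^{-3/4}(H-i\e)^{-1}\langle x\rangle^{-3/4}$ is bounded and H\"older continuous in $\e\in(0,1]$, with constants depending only on these commutator bounds. In particular
\begin{equation}\label{LAP}
\|\langle x\rangle^{-3/4}u\|_{L^2}\le C\|\langle x\rangle^{3/4}f\|_{L^2}.
\end{equation}

The index $n_j=1+\sum_{i<j}p_i(x/R_i)$ is admissible. Let $u_j$ be its outgoing solution. For fixed $\e>0$ the resolvents converge strongly as $j\to\infty$. The uniform continuity in $\e$ then gives $u_j\to u$ in $L^2_{\rm loc}$.

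Take $j$ so large that $\operatorname{supp}f\subset\{|x|\le a_1R_j\}$, and put $h=h_j=1/(kR_j)$. To a function $u$ we attach
$$
w(s,\omega)=h^{-1/2}r^{(d-2)/2}u(r\omega),\qquad r=R_je^s .
$$
With $D_s=-i\partial_s$ and $\Lambda=(-\Delta_\omega+(d-2)^2/4)^{1/2}$, the equation on the $j$-th shell becomes
\begin{equation}\label{cyl}
(hD_s)^2w=G(s)w,\qquad G(s)=e^{2s}\big(1+p_j(e^s\omega)\big)-h^2\Lambda^2 .
\end{equation}
The principal symbol of $G$ is the function $g$ of \eqref{g}. On this shell, $\|u\|_{L^2}$ is comparable to $R_j^{1/2}\|w\|_{L^2}$.

For $e^s\ge a_1$, $u_j$ is a free outgoing wave. So the function attached to it has the form
\begin{equation}\label{hankel}
w_j(s)=\Big(\frac\pi{2h}\Big)^{1/2}\sum_\lambda H^{(1)}_\lambda(e^s/h)\,\frac{\overline{H^{(1)}_\lambda(1/h)}}{|H^{(1)}_\lambda(1/h)|}\,\Pi_\lambda\psi_j ,
\end{equation}
where $\Pi_\lambda$ are the eigenprojections of $\Lambda$. This defines $\psi_j\in L^2(S^m)$, which \emph{depends only on $p_0,\dots,p_{j-1}$}. By the Wronskian relation, $\|\psi_j\|^2$ is the flux of $u_j$, namely $-\operatorname{Im}\int f\bar u_j$. It is bounded, by \eqref{LAP}. Let $\psi_j'$ be the part of $\psi_j$ with $h\lambda\le a_2$.

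\medskip\noindent\emph{Second step. Crossing one shell.} Put $c_0=(1-a_3^2)/2$. Take a smooth positive function $\Gamma$, constant on $(-\infty,0]$ and equal to the square root on $[c_0,\infty)$. Set
$$
Q(s)=\Gamma(G(s)),\qquad B(s)=Q(s)^{-1/2}.
$$
Up to constants, these are compactly microlocalized semiclassical operators which depend smoothly on $s$ \cite[Chapter 14]{Zw}. Let $U(s)$ be the unitary solution of $hD_sU=QU$ with $U(0)=I$. Let $\varkappa_s$ be the flow of the Hamiltonian $-\Gamma(g)$. On $D$ it coincides with the ray flow, because $g$ increases.

\begin{lemma}\label{Lshell}
We have $\psi_j=\psi'_j+O(h^\infty)$ and $\|\psi_j\|^2=F+O(h^{1/2})$, and
\begin{equation}\label{step}
\psi_{j+1}=U(T)\psi_j+O(h^{1/2})\quad\hbox{in }L^2(S^m).
\end{equation}
The function $w$ attached to $u$ satisfies
\begin{equation}\label{wkb}
w=B(s)U(s)\psi_j'+O(h^{1/2})\quad\hbox{in }L^2([0,T]\times S^m),
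\end{equation}
and this remains true after applying $hD_s$ or $h\nabla_\omega$.
\end{lemma}

\noindent{\bf Proof.} We use standard properties of Hankel functions \cite{Ol}. For $h\lambda>a_2$, the modulus $|H^{(1)}_\lambda(e^s/h)|$ decreases in $s$. It loses a factor $e^{-c\lambda}$ across any fixed compact subinterval of $a_1<e^s<a_2$, and it is at least $c\,h^{1/2}$ at $s=0$. By \eqref{LAP}, $w_j$ is polynomially bounded in $1/h$. Hence these modes contribute $O(h^\infty)$ to $\psi_j$, and also to $w_j$ and its derivatives on $[0,T]$.

For the modes with $q^2=e^{2s}-h^2\lambda^2\ge c_0$, Debye's formula shows that the coefficient in \eqref{hankel} equals
\begin{equation}\label{debye}
q^{-1/2}\exp\Big(\frac ih\int_0^sq\Big)\,(1+O(h)),
\end{equation}
with the corresponding formula for $hD_s$.

Put $\psi(s)=U(s)\psi'_j$ and $\tilde w=B\psi$. By Egorov's theorem, $\psi(s)$ is microlocalized in $\{g\ge1-a_2^2\}$. There $G=Q^2$ modulo $O(h^\infty)$. Since $B$ and $Q$ commute,
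$$
\big((hD_s)^2-G\big)\tilde w=\frac hi(2B_sQ+BQ_s)\psi+O(h^2)=O(h^2),
$$
because the principal symbol of $2B_sQ+BQ_s$ vanishes.

For $1\le e^s\le r_1$ and for $r_2\le e^s\le L$, the operator $Q$ is a function of $\Lambda$. On the first interval, \eqref{debye} gives $\tilde w=w_j+O(h)$. On the second, it gives $\tilde w=w^++O(h)$. Here $w^+$ is the free outgoing wave whose datum at radius $R_{j+1}$, in the sense of \eqref{hankel}, is $\psi(T)$ with its $O(h^\infty)$ high modes removed. Both relations persist after applying $hD_s$ or $h\nabla_\omega$.

We glue $w_j$, $\tilde w$ and $w^+$ by fixed cutoffs in $s$. The cutoffs add errors $O(h^2)$ in \eqref{cyl}. We obtain an outgoing function $\tilde u_j$, equal to $u_j$ on $\{|x|\le r'R_j\}$ for a fixed $r'\in(1,r_1)$, such that
$$
(\Delta+k^2n_{j+1})\tilde u_j=-f+E_j,\qquad \|E_j\|_{L^2}\le CR_j^{-3/2},
$$
with $E_j$ supported in the $j$-th shell. Thus $u_{j+1}-\tilde u_j$ is the outgoing solution with source $E_j$. By \eqref{LAP},
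\begin{equation}\label{diff}
\|\langle x\rangle^{-3/4}(u_{j+1}-\tilde u_j)\|_{L^2}\le CR_j^{-3/4},
\end{equation}
and its flux is at most $CR_j^{-3/2}$. The bound on the flux is \eqref{step}.

Summing \eqref{diff} over the later shells gives $u-u_j=O(R_j^{-3/4})$ in $L^2(\operatorname{supp}f)$, which yields the formula for $\|\psi_j\|^2$. It also gives $\|u-\tilde u_j\|_{L^2(|x|\le r'R_{j+1})}\le C$. On that ball $n=n_{j+1}$, so elliptic regularity gives the same bound in $H^1(|x|\le R_{j+1})$. This is \eqref{wkb}. \hfill$\square$

\medskip\noindent{\bf Remark.} The proof bounds the error in \eqref{step} by
$$
Ch^{1/2}\|\psi_j\|+O(h^\infty)\|\langle x\rangle^{3/4}f\|_{L^2},
$$
with constants independent of $f$. Take a free outgoing spherical wave of flux one, cut it off in the gap $r_2R_{j-1}<|x|<a_1R_j$, and let $-f$ be its image under $\Delta+k^2$. Then $\|\psi_j\|=1$. If $j$ is large, summing the errors gives $F\ge1/2$ in every admissible medium.

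\medskip\noindent\emph{Third step. Egorov's theorem for discontinuous symbols.} Let $\chi$ be smooth, supported in $D$ and equal to one near $\{|\eta|\le a_2\}$. With the quantization of Appendix A.1, define the Wigner distribution
$$
\rho_j(b)=\langle\Op_{h_j}(\chi b)\psi_j,\psi_j\rangle .
$$
It is supported in $D$, and by \eqref{HS} it is an $L^2$ function.

\begin{lemma}\label{Leg}
There is $\epsilon_0>0$, depending only on $d$, such that
$$
\|\rho_{j+1}-(\Phi_{p_j})_*\rho_j\|_{-\sigma}\le Ch_j^{\epsilon_0}\qquad\hbox{for }\sigma\ge m-\epsilon_0 .
$$
\end{lemma}

\noindent{\bf Proof.} Let $N$ and $[\,\cdot\,]$ be as in Appendix A.1, and put $\epsilon_0=1/(16N)$. It suffices to take $\sigma=m-\epsilon_0$. Let $\|b\|_\sigma=1$. Write $b=b'+b''$, using a smooth spectral cutoff at the frequency $Z=h^{-1/2-2\epsilon_0}$. The manifold has dimension $2m$, so Bernstein's inequalities give
$$
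\|b''\|_{L^2}\le CZ^{-\sigma},\qquad\|\partial^\beta b'\|_{L^\infty}\le CZ^{|\beta|+\epsilon_0}.
$$

For $b''$ we use only the Hilbert--Schmidt bound in \eqref{HS}:
$$
|\rho_{j+1}(b'')|+|\rho_j(b''\circ\Phi_{p_j})|\le Ch^{-m/2}Z^{-\sigma}\le Ch^{\epsilon_0}.
$$

For $b'$ we have $[b']\le Ch^{-1/4}$. Put $\tilde b(\omega,\eta)=(\chi b')(\omega,\eta/L)$, so that $\Op_{h_{j+1}}(\chi b')=\Op_h(\tilde b)$. By Lemma \ref{Lshell}, $\Op_h(\chi)\psi_j=\psi_j+O(h)$. Using \eqref{step}, \eqref{Eg} and \eqref{prod} in turn, we get
$$
\rho_{j+1}(b')=\langle\Op_h(\chi\cdot\tilde b\circ\varkappa_T)\psi_j,\psi_j\rangle+O(h^{1/2}[b']).
$$
On $D$ we have $\tilde b\circ\varkappa_T=b'\circ\Phi_{p_j}$, since $\chi=1$ on the image of $\Phi_{p_j}$. Hence $\rho_{j+1}(b')=\rho_j(b'\circ\Phi_{p_j})+O(h^{1/4})$. \hfill$\square$

\medskip\noindent\emph{Fourth step. Adding the errors.} Choose $\kappa$ in Theorem \ref{Tgap} with $|\kappa|\le\epsilon_0$, and let $\sigma=m-\kappa$. Put
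$$
\mu_j=\rho_j-\rho_j(1)\nu_j,\qquad e_j=\rho_{j+1}-(\Phi_{p_j})_*\rho_j .
$$
Then
$$
\mu_{j+1}=(\Phi_{p_j})_*\mu_j+e'_j,\qquad e_j'=e_j-e_j(1)\nu_{j+1}.
$$
The distribution $e_j'$ has mass zero, is supported in $D$, and is independent of $p_{j+1},p_{j+2},\dots$. By Lemma \ref{Leg} and the bound on $\nu_j$, its norm in $L^2(\mathbb P;H^{-\sigma})$ is $O(h_j^{\epsilon_0})$. Theorem \ref{Tgap} and Minkowski's inequality give
$$
\big(\E\|\mu_j\|_{-\sigma}^2\big)^{1/2}\le Ce^{-cj}+C\sum_{i<j}e^{-c(j-i)}h_i^{\epsilon_0}.
$$
The right-hand side decays exponentially in $j$, at a rate independent of $k$ and $f$. Also $\rho_j(1)=F+O(h_j^{1/2})$. By the Borel--Cantelli lemma there is $\delta\in(0,1/2)$ such that, almost surely,
\begin{equation}\label{conv}
|\rho_j(b)-F\nu_j(b)|\le CR_j^{-\delta}\|b\|_{C^{m+1}}\qquad\hbox{for all }b\hbox{ and all large }j .
\end{equation}

Now let $A$ be as in the theorem, and put $a=\alpha_0(X)+\alpha(X)\cdot P$. In polar coordinates, $(ik)^{-1}\nabla=e^{-s}(\omega\,hD_s-ih\nabla_\omega)$. By \eqref{wkb} and Egorov's theorem for smooth symbols, uniformly for $0\le s_1\le T$,
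$$
\int_{R_j\le|x|\le R_je^{s_1}}|Au|^2dx=\frac{R_j}k\,\rho_j(b)+O(R_j^{1/2}),\qquad b(z)=\int_0^{s_1}|a|^2\,\frac{e^{2s}}q\,ds .
$$
The last integral is taken along the ray through $z$. Thus $b$ is bounded in $C^{m+1}(D)$, and $R_jb=\int|a|^2dt$. We insert \eqref{conv} and sum over the shells, which gives \eqref{main}. \hfill$\square$

\section{Proof of Theorem \ref{T2}}

Let $z_j(\theta)=\Phi^j(\theta,0)$.

\medskip\noindent{\bf The case $\gamma<0$.} By Proposition \ref{Prays}(i) and the Borel--Cantelli lemma, almost surely
$$
\int|z_j(\theta)-z_j(\theta_0)|^2d\theta\le Ce^{-cj}.
$$
On the $j$-th shell, this controls the distance between $(\omega,\xi)(r,\theta)$ and $(\omega,\xi)(r,\theta_0)$. Apply Theorem \ref{T1} to the components of $(ik)^{-1}\nabla-\xi(|x|,\theta_0)$ and of $x/|x|-\omega(|x|,\theta_0)$, cut off near the origin. Their coefficients satisfy \eqref{symb}. The right-hand side of \eqref{main} is then bounded by a negative power of $R$. A dyadic summation gives \eqref{line}, with a smaller $\delta$.

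For uniqueness, let $v$ be the difference of two solutions satisfying \eqref{line}. Write $\|v\|_R^2=R^{-1}\int_{R<|x|<2R}|v|^2$. The flux of $v$ through every sphere vanishes, and $\xi\cdot\omega\ge c>0$. So \eqref{line} gives
$$
0=\frac1R\operatorname{Im}\int_{R<|x|<2R}\bar v\,\partial_rv\ \ge\ kc\,\|v\|_R^2-o(1)\|v\|_R .
$$
Hence $\|v\|_R\to0$, and then $\|\nabla v\|_R\to0$. Let $u'$ be the outgoing solution with a source $f'\in C_0^\infty$. By Lemma \ref{Lshell}, $\|u'\|_R+\|\nabla u'\|_R$ is bounded. Green's formula with a cutoff at scale $R\to\infty$ gives $\int vf'=0$. Therefore $v=0$.

\medskip\noindent{\bf The case $\gamma>0$.} We begin with two remarks. First, a slowly varying function is a uniform limit of functions satisfying \eqref{symb}. So \eqref{main} holds for slowly varying coefficients, with an error $o(1)$.

Second, let $O\subset D_2$ and $\K'\subset\K$ be open. We apply the ergodic theorem for Harris chains to $(z_j(\theta),z_j(\theta'))$, together with the law of large numbers for martingales with bounded increments, and then integrate in $\theta$ and $\theta'$. Almost surely,
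\begin{equation}\label{erg}
\frac1J\sum_{j<J}\mathbf 1_{\K'}(p_j)\,(\nu_j\otimes\nu_j)(O)\to\mathbb P(p\in\K')\,\pi_2(O).
\end{equation}
We may assume this for all $O$ and $\K'$ in countable bases. From now on $F>0$.

Suppose that the energy concentrates on a curve $\omega_*$. By \eqref{main}, $\iint|\omega(r,\theta)-\omega_*(r)|^2\,d\theta\,dr/r$, taken over the $j$-th shell, tends to zero. Let $O$ be a small neighborhood of a point of $Z_2$. For pairs in $O$, the two positions stay apart for $1\le e^s\le r_1$. Hence $(\nu_j\otimes\nu_j)(O)\to0$. This contradicts \eqref{erg}, since $\pi_2(O)>0$.

Suppose next that rays cross. Then there are a pair $\bz_*$, obtained from $Z_2$ by finitely many maps $\Phi_p$, and $p_*\in\K$, such that the two rays of $\bz_*$ meet at some time $s_*$ in the shell $p_*$. Their momenta at that point are different, since otherwise the two rays would coincide. The support of $\pi_2$ contains $Z_2$ and is invariant under all the $\Phi_p$, so it contains $\bz_*$.

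Let $\Xi$ be slowly varying. There are neighborhoods $O$ of $\bz_*$, $\K'$ of $p_*$ and $I$ of $s_*$, and a constant $c>0$, with the following property. For all $j$, all pairs in $O$, $p_j\in\K'$ and $s\in I$, the two rays satisfy
$$
|P-P'|\ge2c,\qquad|\Xi(X)-\Xi(X')|\le c .
$$
Then $|P-\Xi(X)|+|P'-\Xi(X')|\ge c$ on $I$. If \eqref{Som} held, \eqref{main} would give
$$
\int\!\!\int_0^T|P-\Xi(X)|^2ds\,d\nu_j\to0 .
$$
It would follow that $\mathbf 1_{\K'}(p_j)(\nu_j\otimes\nu_j)(O)\to0$. This again contradicts \eqref{erg}.

Suppose finally that rays do not cross. They are the geodesics from the origin of the complete metric $n\,dx^2$. Each $x\ne0$ lies on only one of them, so they are all minimizing. Let $\varphi$ be the distance to the origin. Let $x^-$ and $x^+$ lie on the ray through $x$, before and after $x$, at distance $c|x|$ with $c$ small. Then
$$
\varphi(x^+)-\operatorname{dist}(y,x^+)\le\varphi(y)\le\varphi(x^-)+\operatorname{dist}(x^-,y),
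$$
with equality at $y=x$. By \eqref{symb}, both bounds are smooth on a ball of radius comparable to $|x|$ around $x$, with Hessians $O(1/|x|)$. Hence $\varphi\in C^{1,1}$ away from the origin, $|\nabla^2\varphi|\le C/|x|$, and $\nabla\varphi(X)=P$. So $\Xi=\nabla\varphi$ is slowly varying, and \eqref{main} gives \eqref{Som}. \hfill$\square$

\section{Appendix}

\noindent{\bf A.1. Basic estimates.} Choose charts on $S^m$, and smooth functions $\chi_\iota$ supported in them with $\sum\chi_\iota^2=1$. Put $\Op_h(b)=\sum\chi_\iota b_\iota^w\chi_\iota$. Here $b^w_\iota$ is the semiclassical Weyl quantization in the chart, acting on half-densities, of $b$ times a fixed cutoff in $\omega$ equal to one near $\operatorname{supp}\chi_\iota$.

For $b$ supported in a fixed compact set, let
$$
[b]=\sum_{|\beta|\le N}h^{|\beta|/2}\|\partial^\beta b\|_{L^\infty}.
$$
If $N=N(d)$ is large enough, then in operator norm
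\begin{gather}
\|\Op_h(b)\|\le Ch^{-m/2}\|b\|_{L^2},\qquad\|\Op_h(b)\|\le C[b],\label{HS}\\
\Op_h(b)\Op_h(\chi)=\Op_h(b\chi)+O(h^{1/2}[b]),\label{prod}\\
U(s)^*\Op_h(b)U(s)=\Op_h(b\circ\varkappa_s)+O(h^{1/2}[b]).\label{Eg}
\end{gather}
In \eqref{HS}, the first inequality is the bound by the Hilbert--Schmidt norm and the second is the Calder\'on--Vaillancourt theorem. The other two are standard rules of the $S_{1/2}$ calculus; see \cite[Section 3]{SZ}. We recall why they hold.

In a chart, compose $b$ with a symbol all of whose derivatives are bounded. The remainder after $i$ terms of the Weyl expansion has norm $O(h^{i/2}[b])$, and in a commutator the terms of even order cancel. A change of chart alters the amplitude $b((x+y)/2,\eta)$ by terms of the form $O(|x-y|^2)$ times $b$ or $\nabla b$. Two integrations by parts in $\eta$ bound their contribution by $Ch^{1/2}[b]$. This gives \eqref{prod}, and also
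$$
\tfrac ih[Q,\Op_h(b)]=\Op_h(\{\Gamma(g),b\})+O(h^{1/2}[b]),
$$
because the commutators with the $\chi_\iota$ add up to the symbol $b\{\Gamma(g),\sum\chi_\iota^2\}=0$. Duhamel's formula then gives \eqref{Eg}.

\medskip\noindent{\bf A.2. Some examples.} We prove Proposition \ref{P3}. By \eqref{unif}, $\gamma$ can be computed from any one tangent vector, and with any norm.

\medskip\noindent\emph{Weak isotropic media.} Condition (A3) holds for $\epsilon p$ when $\epsilon$ is small. Describe a point of $M$ by the direction $\Theta\in S^m$ of its straight line and by its impact vector $b\in T_\Theta S^m$. Write tangent vectors as $(v,v')$, where $v=\delta\Theta$ and $v'$ is the covariant variation of $b$.

We have $\Phi_0(\Theta,b)=(\Theta,b/L)$, and $\Phi_{\epsilon p}=\Phi_0+O(\epsilon)$ in $C^1$. So for a large constant $C$, the region $|b|\le C\epsilon$, $|v'|\le C\epsilon|v|$ is invariant. We work in this region, with $|v|=1$.

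After one shell the direction is $\exp_\Theta W$, where
$$
W=\epsilon W_1(\Theta,b)+\epsilon^2W_2(\Theta,b)+O(\epsilon^3)\quad\hbox{in }C^1 .
$$
Here $W_1$ is linear and $W_2$ is quadratic in $p$. The ray equations give
$$
W_1(\Theta,0)=\nabla\Psi(\Theta),\qquad\Psi(\omega)=\frac12\int p(r\omega)\,\frac{dr}r .
$$
We have $\E W_1=0$. Also $\E W_2(\cdot,0)=0$, because it is an $O(d)$-invariant vector field on the sphere. So the covariant derivative $W'$ of $W$ along $(v,v')$ satisfies
$$
\E W'=O(\epsilon^3),\qquad W'=\epsilon Sv+O(\epsilon^2),\qquad S=\nabla^2\Psi .
$$

By the Jacobi equation on the unit sphere, the new vector $v_1$ satisfies
$$
|v_1|^2=1+2\langle W',v\rangle+|W'|^2-|W|^2+\langle W,v\rangle^2+O(\epsilon^3).
$$
Therefore
$$
\E\log|v_1|=\frac{\epsilon^2}2\,\E\big[|Sv|^2-2\langle Sv,v\rangle^2-|\nabla\Psi|^2+\langle\nabla\Psi,v\rangle^2\big]+O(\epsilon^3).
$$
By (A1), $\Psi$ is not almost surely constant. If $m=1$, the expectation on the right is $-\E(\Psi'')^2<0$.

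If $m\ge2$, isotropy gives, in an orthonormal frame,
$$
\E\,\partial_i\Psi\partial_j\Psi=c_1\delta_{ij},\qquad\E S_{ij}S_{kl}=c_3\delta_{ij}\delta_{kl}+c_2(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),
$$
with $c_1>0$ and $c_2=\E S_{12}^2\ge0$. Bochner's identity $\E(\Delta\Psi)^2=\E|S|^2+(m-1)\E|\nabla\Psi|^2$ gives $c_3=c_1+c_2$. Hence
$$
\gamma T=\frac{\epsilon^2}2\big((d-5)c_2-(d-1)c_1\big)+O(\epsilon^3),
$$
which is negative for $d\le5$ and small $\epsilon$. This proves (i).

\medskip\noindent\emph{Chaotic media.} Fix $s_0\in(\log r_1,\log r_2)$ and a function $\chi_0\ge0$ in $C_0^\infty(0,1)$ with integral one. With $x=e^s\omega$, let
$$
p=\frac{2Ke^{-s}}{\ell^2\varrho}\,\chi_0\Big(\frac{s-s_0}\varrho\Big)\sum_{i=1}^dC_i(\omega)+p'',\qquad C_i(\omega)=Y_i\cos\ell\omega_i+Y_i'\sin\ell\omega_i .
$$
The $Y_i$ and $Y_i'$ are independent and uniform on $[-1,1]$. The term $p''$ is an independent series satisfying (A1) and (A2). We choose, in this order, $K$ large, $\varrho$ small, $\ell$ large, and $p''$ small in $C^2$. Then $|p|+|\nabla p|\le\epsilon$, and (A3) holds.

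The region $|\eta|\le CK/\ell$ is invariant, with $C$ independent of $\varrho$. In this region, and in a parallel frame, the linearized ray equations are
$$
y'=e^{-s}\zeta,\qquad\zeta'=\tfrac12e^s(\nabla_\omega^2p)\,y,
$$
up to coefficients that tend to zero as $\ell\to\infty$. While the ray crosses the layer $s_0<s<s_0+\varrho$, the vector $\ell\omega$ moves by $O(K\varrho)$. So, for fixed $K$, the derivative $D\Phi_p$ is uniformly as close as we wish to the composition of the three maps
$$
y\mapsto y+t_1\zeta,\qquad\zeta\mapsto\zeta+Sy,\qquad(y,\zeta)\mapsto(y+t_2\zeta,\ \zeta/L).
$$
Here $t_1=1-e^{-s_0}$ and $t_2=e^{-s_0}-1/L$, and
$$
S=-K\sum_iC_i(\omega_*)\,\epsilon_i\otimes\epsilon_i,\qquad\epsilon_i=\nabla_\omega\omega_i .
$$
The point $\omega_*$ is where the straight line reaches $s=s_0$. It does not depend on $p$.

Put $\hat y=y+t_1\zeta$ and $t_3=t_2+t_1/L$. Under the composition above, the new value of $\hat y$ is
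$$
\hat y_1=\hat y+t_3\zeta+t_3S\hat y .
$$
This is an affine function of $(Y,Y')\in[-1,1]^{2d}$. Since $\sum\langle\epsilon_i,\hat y\rangle^2=|\hat y|^2$, its maximal modulus on the cube is at least $c(|\zeta|+K|\hat y|)$.

For an affine function on a cube, the mean of the logarithm of the modulus is at least the logarithm of the maximal modulus, minus a dimensional constant. With the norm $\mathcal N=|\hat y|+K^{-1/2}|\zeta|$, we get
$$
\E\log\mathcal N_1\ge\log\mathcal N+\tfrac12\log K-C .
$$
For large $K$ the gain is at least $2$. It remains at least $1$ for the true derivative, so $\gamma>0$.

Finally, take $Y_1=1$ and all the other coefficients equal to zero. The map $\theta\mapsto\omega(L,\theta)$ has degree one. At a point with $\theta_1=0$ its Jacobian is close to $1-t_2K<0$. So this map is not injective, and rays cross. This proves (ii). \hfill$\square$

\end{document}
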